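# Bootstrap percolation and the noise threshold for network archaeology on growing networks with cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** A network grows by joining each new vertex to $m\ge2$ earlier vertices. It is observed once, without labels, together with the edges of an independent Erdős–Rényi graph of density $p$. We determine, up to a constant factor, the largest $p$ for which the first vertex can be placed in a confidence set of bounded size. For uniform attachment and every sublinear attachment function the threshold is $(n\log^{m-1}n)^{-1/m}$, so each vertex may carry $n^{1-1/m+o(1)}$ spurious edges. Below the threshold, one polynomial-time rule based on bootstrap percolation works for all these models. Above it, no rule works. For affine preferential attachment the threshold is the larger of this quantity and a second one set by the maximal degree. The two exchange roles at degree exponent $3+2/(m-1)$.

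## 1. Introduction

The shape of a growing network carries information about its past. Network archaeology [NK11] tries to extract this information from one unlabeled snapshot. Its basic problem is root finding: list a few vertices, their number independent of the size of the network, so that the first vertex is likely to be among them.

For trees the problem is well understood. Bubeck, Devroye and Lugosi [BDL17] solved it for uniform and preferential attachment, and Banerjee and Bhamidi [BB22] treated general attachment functions.

Observed networks differ from these trees in two ways. They contain edges unrelated to the growth, and the growth itself creates cycles. The two features have been studied separately. For a random recursive tree with Erdős–Rényi shortcuts, Bhamidi and Sakanaveeti [BS26] find the root when the shortcuts have bounded average degree. Devroye, Lugosi and Maitra [DLM26] allow average degree $o(\log n)$, and ask where root finding becomes impossible. For growth with several edges per vertex, the root can be found when there is no noise [BCL23, BH23].

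We consider both features together and locate the transition. The latent network, or *substrate*, joins each new vertex to $m\ge2$ parents, and the observer sees its union with an Erdős–Rényi graph of density $p$. The substrate's own cycles turn out to protect the root against polynomially many spurious edges per vertex.

The tool is $m$-neighbor bootstrap percolation, in which a vertex becomes infected once it has $m$ infected neighbors. The first $m$ vertices infect the whole network. The following heuristic indicates when noise can imitate this. A set of $k$ infected vertices infects about $np^mk^m$ others through shortcuts, so a false start sustains itself once it reaches size
$$K=(np^m)^{-1/(m-1)}.$$
It gets that far with probability $\mathrm e^{-\Theta(K)}$, and there are polynomially many starts. False starts therefore survive when $K$ is a small multiple of $\log n$. We prove that this is the correct scale for the algorithm. We also prove that, unless the substrate has large hubs, no other statistic can pass it.

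### 1.1. Informal description of our contributions

We give a rule that finds the root whenever $p\le c\,(n\log^{m-1}n)^{-1/m}$. It does not use $p$ or the attachment mechanism, and the only assumption on that mechanism is an upper bound on attachment probabilities.

We then prove a lower bound on the size of every confidence set under an assumption of the same kind. Together with a simple degree rule, these results give the order of the threshold for uniform, sublinear and affine attachment, including the Barabási–Albert graph.

Finally, we show that the exponent of the threshold is unchanged if parents are drawn with replacement.

**Organization of the paper.** Section 2 describes the model and the algorithm, and Section 3 contains the theorems. Section 4 compares them with earlier work and lists what is left open. All proofs are in Section 5.

## 2. Model and notation

Fix $m\ge2$. A *substrate* starts from a fixed loopless multigraph on $[n_0]$, the seed, in which each vertex has at most $m$ edges to smaller vertices. Each vertex $t>n_0$ makes $m$ successive draws from $[t-1]$ and is joined to the vertices drawn.

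Let $d_i(t)$ be the degree of $i$ at time $t$, counted with multiplicity. Let $\Gamma_t$ be the graph at time $t$ with parallel edges merged, and let $\mathcal F_t$ be the history up to time $t$. For a graph $F$, $|F|$ is its number of edges. The substrate is *simple* if the seed is the clique on $[m+1]$ and each vertex draws $m$ distinct parents.

**Definition 2.1.** A substrate has *slope* $\gamma\in(0,1)$ if each draw at time $t$, conditionally on $\mathcal F_{t-1}$ and on the earlier draws at time $t$, selects $i$ with probability at most
$$\frac{(\gamma+\zeta_t)\,(d_i(t-1)+b)}{mt}.\tag{2.1}$$
Here $b\ge1$ is a constant. The $\zeta_t\ge0$ are $\mathcal F_{t-1}$-measurable and bounded by a constant, and $\sum_t\zeta_t/t<\infty$ almost surely.

Subject to this bound, the draws may depend on the past in any way.

The main example is *$f$-attachment*, where each draw selects $i$ with probability proportional to $f(d_i(t-1))$. In the simple version, vertices already drawn by $t$ are excluded. In the version *with repetitions* they are not. We consider two classes, whose slopes are verified in Lemma 5.3.

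- *Sublinear:* $\inf f>0$ and $f(d)=o(d)$. This includes uniform attachment. Every $\gamma\in(0,1)$ is a slope.
- *Affine:* $f(d)=d+\delta$ with $\delta\ge0$, and the seed is the clique on $[m+1]$. A slope is $\gamma=m/(2m+\delta)$. The degree exponent is $3+\delta/m$, and $\delta=0$ is the Barabási–Albert graph.

Let $H_n$ be an independent Erdős–Rényi graph on $[n]$ with edge probability $p=p(n)$. Its edges are called shortcuts. Put
$$G_n=\Gamma_n\cup H_n .$$
A *rule of budget $M$* receives $G_n$ with uniformly permuted labels and returns at most $M$ vertices. It may be randomized. It *succeeds* if it returns the root, vertex $1$. Root finding is *possible* if, for every $\varepsilon>0$, there are $M<\infty$ and rules of budget $M$ whose success probability has lower limit at least $1-\varepsilon$.

Throughout,
$$p_m=\big(n\log^{m-1}n\big)^{-1/m},\qquad \gamma_m=\frac{m-1}{2m}.$$

### 2.1. Bootstrap percolation

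Infect a set of vertices, and repeatedly infect every vertex with at least $m$ infected neighbors. The initial set is *contagious* if all vertices are eventually infected. Define
$$\mathcal C(G_n)=\text{the union of all contagious }m\text{-cliques of }G_n .$$
This set can be computed in time $O(n^{m+2})$. For a simple substrate $[m]$ is a contagious clique, so $\mathcal C(G_n)$ always contains the root.

## 3. Results

We begin with the algorithm and its converse, and then deduce the thresholds.

**Theorem 3.1 (Root finding by contagious cliques).** *Let the substrate be simple with slope $\gamma<1-1/m$, and let $p\le p_m/(12m)$. For every $\varepsilon>0$ there is $M<\infty$ such that*
$$\liminf_{n\to\infty}\mathbb P\big(\mathcal C(G_n)\subseteq[M]\big)\ge1-\varepsilon .$$
*In particular, root finding is possible.*

**Remark 3.1.** The proof uses only that, given the substrate, $H_n$ contains each edge set $F$ with probability at most $p^{|F|}$. It therefore covers inhomogeneous noise with edge probabilities at most $p$, and any subgraph of such noise chosen by an adversary.

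**Theorem 3.2 (Lower bound for all rules).** *Let the substrate, simple or not, have slope $\gamma\le1/2$. Put*
$$\Lambda=1+(np^m)^{-1/(m-1)}+\frac{n^{2\gamma-1}}p .$$

*(a) For every $\varepsilon>0$ there is $C$ such that, for all large $n$ and all $p$, every rule of budget $M$ succeeds with probability at most*
$$\varepsilon+\sqrt{M\mathrm e^{C\Lambda}/n}.$$

*(b) If $m\ge3$, $\gamma<\gamma_m$ and $p/p_m\to\infty$, then every rule of budget $M$ succeeds with probability at most $M/n+o(1)$, uniformly in $M$ and the rule.*

In the setting of (b), no rule does better than guessing at random.

**Theorem 3.3 (Noise thresholds).** *Consider simple $f$-attachment.*

*(a) Let $f$ be sublinear. Root finding is possible if $p\le p_m/(12m)$. There is $C$ such that, if $p\ge Cp_m$ and $n$ is large, success probability $1/2$ requires budget at least $n^{9/10}$.*

*(b) Let $f$ be affine, and put $\gamma=m/(2m+\delta)$ and*
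$$p_*=\max\Big\{p_m,\ \frac{n^{2\gamma-1}}{\log n}\Big\}.$$
*If $p/p_*\to0$, root finding is possible in polynomial time. If $p/p_*\to\infty$, any fixed positive success probability requires budget $n^{1-o(1)}$.*

The resulting phase diagram is as follows.

| Attachment | Order of the threshold | A rule attaining it |
|---|---|---|
| uniform or sublinear | $(n\log^{m-1}n)^{-1/m}$ | contagious cliques |
| affine, $\delta\ge\frac{2m}{m-1}$ | $(n\log^{m-1}n)^{-1/m}$ | contagious cliques |
| affine, $0\le\delta<\frac{2m}{m-1}$ | $n^{-\delta/(2m+\delta)}/\log n$ | largest degrees |

The last theorem shows that the exponent does not come from the seed clique or from the distinctness of the parents.

**Theorem 3.4 (Repeated parents).** *Let the substrate have slope $\gamma<1/2$, and suppose $d_1(t)\to\infty$ almost surely. If $p\le n^{-a}$ for some $a>1/m$, then root finding is possible, in polynomial time for each $\varepsilon$.*

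*For $f$-attachment with repetitions, put $\alpha=1/m$ in the sublinear case and $\alpha=\min\{1/m,\delta/(2m+\delta)\}$ in the affine case. Root finding is possible if $p\le n^{-a}$ with $a>\alpha$, and impossible if $p\ge n^{-\alpha}$.*

## 4. Discussion and related work

**Root finding with noise.** Crane and Xu [CX24] introduced the model of a growing tree with Erdős–Rényi edges. For the linear preferential attachment tree they obtained bounded confidence sets for $p$ up to about $n^{-1/2}$. For the uniform tree they conjectured bounded sets when $np=o(\log n)$. This was proved in [DLM26] by filtering on degrees, while [BS26] treats bounded $np$ through subcritical percolation. Both papers extract a tree-like subgraph and apply Jordan centrality to it. These results are sufficient conditions and concern $m=1$. To our knowledge, no noise threshold was previously known for a substrate with $m\ge2$.

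**Substrates with cycles.** Briend, Calvillo and Lugosi [BCL23] find the root of a noiseless random recursive dag, which is uniform attachment with repetitions. They use the fact that small double cycles occur only near the start of the process. The proof of Theorem 3.4 develops their idea, with subgraphs of density close to $m$ in place of double cycles. The degree rule goes back to [BH23] in the noiseless setting. The rising-factorial martingales in Lemma 5.1 are classical [Mó05].

**Contagious sets.** The scale $p_m$ is the threshold for an Erdős–Rényi graph to contain a contagious set of size $m$. Its order is due to Feige, Krivelevich and Reichman [FKR17] and its constant to Angel and Kolesnik [AK18]. Our first-moment count of infection histories follows theirs. The additional difficulty is that an infection may mix true and spurious edges.

**Planted subgraphs.** Expanding a second moment over the common subgraphs of two planted copies is a standard method; see [MNSSZ23, EH25], and [AALRS26] for spanning structures. For a prescribed planted graph, maximal degree and subgraph density are known to govern detection [EH25]. Here the planted graph is random, the target is one vertex, and patterns of every size up to $n$ must be controlled. The logarithmic factor in $p_m$ reflects the many shapes that the early graph can take.

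**Limitations and possible extensions.** The theorems say nothing about trees, so they do not settle the case $m=1$ asked about in [DLM26]. We do not identify a sharp constant in front of $p_m$. With repetitions, we determine only the exponent in the regime governed by $p_m$. Missing edges are not considered, and the dependence of the budget on $\varepsilon$ is not optimized.

## 5. Proofs

Section 5.1 collects what we need about the substrate, and Section 5.2 proves Theorem 3.1. Sections 5.3 and 5.4 prove Theorem 3.2. The last two subsections prove Theorems 3.3 and 3.4.

Constants $C$ may change from line to line. They may depend on the law of the substrate and on auxiliary constants already fixed, but not on $n$, $p$ or the size of a pattern. In almost sure statements, $O(\cdot)$ has a random constant. We use Lévy's conditional Borel–Cantelli lemma: for bounded, nonnegative, adapted $X_t$, the series $\sum X_t$ and $\sum\mathbb E[X_t\mid\mathcal F_{t-1}]$ almost surely converge or diverge together.

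### 5.1. Substrate inputs

**Lemma 5.1 (Degree envelope).** *Let the substrate have slope $\gamma$. There are random variables $R<\infty$ and $\xi_i\ge1$, with $\sup_i\mathbb E\xi_i^r<\infty$ for every $r$, such that $y_i:=\xi_ii^{-\gamma}$ satisfies*
$$d_i(t)+b\le R\,y_i\,t^\gamma\qquad(i\le t).\tag{5.1}$$
*Almost surely $\xi_i=O(i^\eta)$ for every $\eta>0$, and so $y_i\to0$. If $\gamma\le1/2$, then almost surely, for every $\eta>0$,*
$$\sum_{i\le t}(d_i(t)+b)^2=O(t^{1+\eta}),\qquad D_t:=mt-|\Gamma_t|=O(t^\eta).\tag{5.2}$$

*Proof.* Put $R=\exp(\sum_t\zeta_t/t)$, $n_i=\max\{i,n_0\}$ and $Y_t=d_i(t)+b$. For an integer $r\ge1$ write $Y^{(r)}=Y(Y+1)\cdots(Y+r-1)$. Each draw of $i$ at time $t$ multiplies $Y^{(r)}$ by at most $1+r/Y_{t-1}$. By (2.1), for $t>n_i$,
$$\mathbb E\big[Y_t^{(r)}\mid\mathcal F_{t-1}\big]\le Y_{t-1}^{(r)}\Big(1+\frac{r(\gamma+\zeta_t)}{mt}\Big)^m\le Y_{t-1}^{(r)}\,\mathrm e^{r(\gamma+\zeta_t)/t}.$$
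Define
$$\xi_i=\sup_{t\ge n_i}Y_t\exp\Big(-\sum_{n_i<u\le t}\frac{\gamma+\zeta_u}u\Big).$$
The starting values $Y_{n_i}$ are bounded uniformly in $i$. The maximal inequality for nonnegative supermartingales gives $\mathbb P(\xi_i>x)\le C_rx^{-r}$ for every $r$. This proves the moment bounds and, by Borel–Cantelli, $\xi_i=O(i^\eta)$. The definition of $\xi_i$ gives (5.1), and summing squares gives the first part of (5.2).

By (2.1), the conditional probability that $t$ draws some vertex twice is therefore $O(t^{-1+\eta})$. Lévy's lemma shows that the sum of $t^{-2\eta}$ over such times $t$ is finite. Hence $D_t=O(t^{2\eta})$. ∎

The next lemma lets us bound a product of the random weights $y_i$ as a whole, without bounding each factor.

**Lemma 5.2 (Edge bound).** *There is a constant $A$ with the following property. Let $F$ be a set of pairs $ij$ with $i<j\le n$, let $\mathcal E$ be an event, and let $x$ be a number. If*
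$$\prod_{ij\in F}AR\,y_i\,j^{\gamma-1}\le x\quad\text{on }\mathcal E,$$
*then $\mathbb P(F\subseteq\Gamma_n,\ \mathcal E)\le x$.*

*Proof.* Take $A\ge n_0$ with $A\ge\gamma+\zeta_t$ for all $t$, and put $a_{ij}=A(d_i(j-1)+b)/j$. Given $\mathcal F_{j-1}$, vertex $j$ is joined to all vertices of a set $I\subseteq[j-1]$ with probability at most $\prod_{i\in I}a_{ij}$. For $j>n_0$ this follows from (2.1), since there are at most $m^{|I|}$ ways to assign draws to $I$. For $j\le n_0$ it holds because $a_{ij}\ge1$.

Conditioning successively shows that $\mathbf 1\{F\subseteq\Gamma_n\}/\prod_{ij\in F}a_{ij}$ has mean at most one. By (5.1), this variable is at least $1/x$ on $\{F\subseteq\Gamma_n\}\cap\mathcal E$. ∎

**Lemma 5.3 ($f$-attachment).** *The following hold in both versions of $f$-attachment.*

*(a) For sublinear $f$, every $\gamma\in(0,1)$ is a slope, and $d_1(t)\to\infty$ almost surely.*

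*(b) For affine $f$, $\gamma=m/(2m+\delta)$ is a slope, and $\inf_tt^{-\gamma}d_1(t)>0$ almost surely, the infimum being over $t\ge m+1$.*

*Proof.* (a) The total weight available to a draw at time $t$ lies between $ct$ and $Ct$. For every $\eta>0$ there is $b$ with $f(d)\le\eta(d+b)$ for all $d$, which gives (2.1). The root is drawn with conditional probability at least $c/t$, so Lévy's lemma applies.

(b) Let $\Delta_t$ be the maximal degree. The available weight is at least $ct$, and is
$$(2m+\delta)t-O(1)$$
with repetitions. In that case the slope follows at once.

In the simple version, excluding earlier draws removes weight at most $(m-1)(\Delta_{t-1}+\delta)$. Since $\Delta_{t-1}\le t$, the number $\gamma'=m/(m+1+\delta)<1$ is a slope. Lemma 5.1 gives $\Delta_t=O(t^{\gamma'})$. Hence (2.1) holds with slope $\gamma$ and $\zeta_t=C(1+\Delta_{t-1})/t$.

For the lower bound, put $Y_t=d_1(t)+\delta\ge2$ and $x=Y_{t-1}/((2m+\delta)t)$. The root is drawn at time $t$ with conditional probability at least
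$$1-(1-x)^m\ge(\gamma-\zeta_t')\frac{Y_{t-1}}t,\qquad \zeta_t'=\frac{Y_{t-1}}t .$$
Consequently
$$\mathbb E\big[(Y_t-1)^{-1}\mid\mathcal F_{t-1}\big]\le(Y_{t-1}-1)^{-1}\mathrm e^{-(\gamma-\zeta_t')/t}.$$
By (5.1), $\sum\zeta_t'/t<\infty$. A nonnegative supermartingale is almost surely bounded, so $t^\gamma/(Y_t-1)$ is almost surely bounded. ∎

### 5.2. Proof of Theorem 3.1

Put $\beta=1-\gamma$ and
$$\mathcal E_B=\Big\{AR\sup_iy_i\le B\Big\},\qquad g(t)=\min\{1,\ p+Bt^{-\beta}\}.$$
By Lemma 5.1, $\mathbb P(\mathcal E_B)\to1$ as $B\to\infty$. The following bound holds for every substrate of slope $\gamma$.

**Lemma 5.4 (Late vertices in dense subgraphs).** *Let $F$ be a graph on vertices $t_1<\dots<t_k$, and let $\rho>0$ and $i_0\ge0$. Suppose that, for $i_0\le i<k$, at least $\rho(k-i)$ edges of $F$ meet $\{t_{i+1},\dots,t_k\}$. Then*
$$\mathbb P(F\subseteq G_n,\ \mathcal E_B)\le\prod_{j>i_0}g(t_j)^\rho .$$

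*Proof.* Discard the edges whose larger endpoint $t$ has $g(t)=1$. Sum over the ways of splitting the remaining edges into substrate edges and shortcuts. Lemma 5.2 bounds the probability by $\prod_jg(t_j)^{f_j}$, where $f_j$ counts the edges of $F$ with larger endpoint $t_j$. The function $\log(1/g)$ is nonnegative and nondecreasing, and $\sum_{j>i}f_j\ge\rho(k-i)$ for $i\ge i_0$. Summation by parts gives the claim. ∎

Call a graph a *scaffold* if it is built from an $m$-clique by repeatedly adding a vertex with $m$ edges to existing vertices. A scaffold on $k$ vertices has $mk-\binom{m+1}2$ edges. Any $i\ge m$ of its vertices span at most $mi-\binom{m+1}2$ edges, as one sees by listing them in order of construction. So Lemma 5.4 applies with $\rho=i_0=m$. There are at most $k^{mk}$ scaffolds on a given $k$-set. For $S=\{t_1<\dots<t_k\}$ we obtain
$$\mathbb P(S\text{ spans a scaffold in }G_n,\ \mathcal E_B)\le k^{mk}\prod_{j>m}g(t_j)^m.\tag{5.3}$$

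Fix $B$ with $\mathbb P(\mathcal E_B)\ge1-\varepsilon/2$. Since $m\beta>1$, we can fix an integer $L$ with $(L-m)(m\beta-1)>m$. Put
$$T=\big\lceil(\log n)^{m/(m\beta-1)}\big\rceil,\qquad k_0=\lceil(m+1)\log n\rceil,\qquad q=\sum_{T<t\le n}g(t)^m .$$
For large $n$,
$$q\le2^{m-1}\big(np^m+CT^{1-m\beta}\big)\le(6m)^{-m}(\log n)^{1-m}.$$
As $k_0\le2m\log n$, it follows that $\mathrm e\,qk_0^{m-1}\le\mathrm e^{-1}$. For $k=L+j\le k_0$, the inequality $k^j/j!\le\mathrm e^k$ gives
$$k^{mk}\frac{q^j}{j!}\le\mathrm e^Lk^{mL}\big(\mathrm e\,qk^{m-1}\big)^j\le\mathrm e^Lk^{mL}\mathrm e^{-j}.\tag{5.4}$$
For $t\le T$ and large $n$ we have $g(t)\le(B+1)t^{-\beta}$. Moreover, by the choice of $L$,
$$\sum_{t_1<\dots<t_L}\ \prod_{j>m}t_j^{-m\beta}\le C\sum_{t\ge1}t^{m-1}\,t^{-(L-m)(m\beta-1)}<\infty.\tag{5.5}$$
Here we fixed $t_m=t$ and summed over the other indices.

We now use (5.3) to bound the expected number, on $\mathcal E_B$, of three kinds of sets that span a scaffold.

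1. *Sets of size $k_0$ with fewer than $L$ vertices in $[T]$.* The first $m$ vertices contribute at most $n^m$. Each of the next $L-m$ contributes $\sum_{t\le n}g(t)^m=O(1)$. The others exceed $T$. By (5.4) the expectation is $O(n^mk_0^{mL}\mathrm e^{-k_0})=o(1)$.

2. *Sets of size in $(L,k_0]$ with exactly $L$ vertices in $[T]$.* By (5.4) and (5.5) the expectation is at most
$$C\sum_{j=1}^{k_0-L}(L+j)^{mL}\big(\mathrm e\,q(L+j)^{m-1}\big)^j .$$
Each term tends to zero and is bounded by $(L+j)^{mL}\mathrm e^{-j}$. So the sum is $o(1)$.

3. *Subsets of $[T]$ of size $L$ that are not contained in $[M]$.* The expectation is at most a constant times the part of the series (5.5) with $t_L>M$. This is below $\varepsilon/2$ for large $M$.

With probability at least $1-\varepsilon-o(1)$, there is no set of any of these kinds. Suppose so, and let $U$ be a contagious clique. Infecting one vertex at a time gives nested sets $U=S_m\subset S_{m+1}\subset\cdots$, with $|S_k|=k$, each spanning a scaffold.

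By 1, some $k\le k_0$ has $|S_k\cap[T]|=L$. By 2, $k=L$. By 3, $S_L\subseteq[M]$, and so $U\subseteq[M]$. The rule that returns $\mathcal C(G_n)$ whenever $|\mathcal C(G_n)|\le M$ has the required success probability. ∎

### 5.3. A second moment with the root fixed

In this subsection $\gamma\le1/2$ and $n$ is large. We write
$$\alpha=\min\{1/m,\,1-2\gamma\},\qquad s=1/p,$$
and assume $2\le s\le\sqrt{n\log n}$. Let $\mathcal E$ be an event, determined by the substrate process, on which
$$R\le B\qquad\text{and}\qquad|\Gamma_n|\ge mn-\sqrt n .\tag{5.6}$$

The reference law $\mathbb Q$ is the Erdős–Rényi law with edge probability
$$p'=p+(1-p)\nu,\qquad \nu=\frac{mn}{\binom n2}=\frac{2m}{n-1}.$$
Let $\pi$ be the random relabeling. Let $L_x$ be the $\mathbb Q$-density of the measure $\mathbb P(\pi G_n\in\cdot\,,\ \mathcal E\mid\pi(1)=x)$. By symmetry, $Z=\mathbb E_{\mathbb Q}L_x^2$ does not depend on $x$. By Cauchy–Schwarz, a rule $\mathcal A$ of budget $M$ succeeds with probability at most
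$$\mathbb P(\mathcal E^c)+\frac1n\sum_x\mathbb E_{\mathbb Q}\big[L_x\mathbf 1\{x\in\mathcal A\}\big]\ \le\ \mathbb P(\mathcal E^c)+\sqrt{MZ/n}.\tag{5.7}$$

#### 5.3.1. Reduction to patterns

Let $J$ be a graph on $\{o\}\cup[v]$. An *embedding* of $J$ is an injection $\varphi$ into $[n]$ with $\varphi(o)=1$ that sends edges to edges of $\Gamma_n$. Put
$$N(J)=\mathbb E[\#\text{embeddings of }J;\ \mathcal E].$$
We call $J$ a *pattern of order $v$* if $N(J)>0$ and every component not containing $o$ has at least three vertices. Its *weight* is
$$w(J)=\frac1{v!}\Big(\frac{\mathrm e^3}n\Big)^v(2s)^{|J|}N(J)^2 .$$
Let $W_v$ be the total weight of the patterns of order $v$. Note that $W_0\le1$.

**Lemma 5.5 (Pattern expansion).**
$$Z\le\exp\Big\{O\Big(\frac s{\sqrt n}+\frac{s^2}n+\frac1s\Big)\Big\}\sum_{v\ge0}W_v .$$

*Proof.* Let $\Gamma,\Gamma'$ be independent copies of $\pi\Gamma_n$ given $\pi(1)=1$, with corresponding events $\mathcal E,\mathcal E'$. Put $X=|\Gamma\cap\Gamma'|$. Computing one vertex pair at a time gives
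$$Z=\mathbb E\Big[\prod_e\big(1+\sigma(\mathbf 1_{e\in\Gamma}-\nu)(\mathbf 1_{e\in\Gamma'}-\nu)\big);\ \mathcal E,\mathcal E'\Big],\qquad\sigma=\frac{1-p}{p'(1-\nu)} .$$
All factors are nonnegative, and $s/4\le\sigma\le s$.

Bound the factors of the $X$ common edges by $1+\sigma$, and the others using $1+z\le\mathrm e^z$. By (5.6), the values of $z$ add up to
$$\sigma\Big[(2\nu-\nu^2)X-\nu(|\Gamma|+|\Gamma'|)+\nu mn\Big]\le2\sigma\nu X-2m^2\sigma+O(s/\sqrt n).$$
Put $\hat\sigma=(1+\sigma)\mathrm e^{2\sigma\nu}-1$. Then $\sigma\le\hat\sigma\le\sigma+O(s^2/n)\le2s$, and
$$Z\le\mathrm e^{-2m^2\sigma+O(s/\sqrt n)}\ \mathbb E\big[(1+\hat\sigma)^X;\ \mathcal E,\mathcal E'\big].\tag{5.8}$$

The last expectation equals $\sum_F\hat\sigma^{|F|}\,\mathbb P(F\subseteq\Gamma,\mathcal E)^2$, where $F$ runs over all edge sets. Group these by the number $v$ of vertices other than $1$ that they cover. Writing $(x)_v=x(x-1)\cdots(x-v+1)$, the sum becomes
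$$\sum_{v<n}\frac1{v!\,(n-1)_v}\sum_J\hat\sigma^{|J|}N(J)^2 ,$$
where $J$ runs over the graphs on $\{o\}\cup[v]$ with no isolated vertex in $[v]$.

Each contributing $J$ consists of a pattern $J'$ of some order $v'$ and $j$ isolated edges avoiding $o$, with $v=v'+2j$. The labels can be distributed in $v!/(v'!\,2^jj!)$ ways, and $N(J)\le(2mn)^jN(J')$. Also, since $\log(n^k/(n)_k)\le k^2/n$ for $k\le n$,
$$\frac{n^v}{(n-1)_v}\le\mathrm e^{(v+1)^2/n}\le\mathrm e^{12j^2/n+3v'+3/n}.$$
With $\mu=2m^2\hat\sigma$, the expectation in (5.8) is therefore at most
$$\mathrm e^{3/n}\Big(\sum_{j\le n/2}\frac{\mu^j}{j!}\mathrm e^{12j^2/n}\Big)\sum_{v'}W_{v'} .$$
The terms with $j\le\mathrm e^8\mu$ add up to at most $\mathrm e^{\mu+O(s^2/n)}$. Every later term is at most $(\mathrm e\mu/j)^j\mathrm e^{6j}\le\mathrm e^{-j}$, so these add up to at most $1=\mathrm e^\mu\,O(1/s)$. Finally $\mu=2m^2\sigma+O(s^2/n)$, which cancels the leading factor in (5.8). ∎

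#### 5.3.2. Counting embeddings

A *free tree* of a pattern is a component that is a tree and does not contain $o$.

**Lemma 5.6 (Orientation).** *A pattern $J$ of order $v\ge1$ satisfies $2v/3\le|J|<mv$. It has an orientation whose out-degrees $\omega$ satisfy the following.*

- *$\omega(o)=0$.*
- *Each free tree has one vertex with $\omega=0$, its sink, and this vertex has degree at least two. Its other vertices have $\omega=1$.*
- *All remaining vertices have $1\le\omega\le m$.*

*Proof.* The lower bound on $|J|$ follows by counting edges in each component. Take an embedding and direct each edge toward its earlier endpoint. Then $\omega(o)=0$ and $\omega\le m$. The earliest vertex other than $o$ has $\omega\le1$, so $|J|<mv$.

Suppose $x\ne o$ has $\omega(x)=0$ and lies outside the free trees. Let $S$ be the set of vertices from which $x$ can be reached by a directed path, including $x$. No edge enters $S$, and $o\notin S$. If all of $S$ had $\omega\le1$, no edge would leave $S$ either, and $S$ would be a free tree. So some vertex of $S$ has $\omega\ge2$. Reversing a directed path from it to $x$ reduces the number of such $x$ and keeps $\omega\le m$.

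Repeat until none is left. Then orient each free tree toward one of its vertices of degree at least two. ∎

**Proposition 5.7 (Weight of the patterns of one order).** *Let $1\le v<n$ and $\lambda\ge1$, with $\lambda\ge\log n$ if $\gamma=1/2$. Suppose that on $\mathcal E$*
$$\sum_{i\in S}y_i^2\le\lambda v^{1-2\gamma}\quad\text{for all }S\subseteq[n]\text{ with }|S|\le v+1,\qquad\sum_{i\le n}d_i(n)^2\le\lambda n.\tag{5.9}$$
*Then, with $C$ independent of $\lambda$,*
$$W_v\le\max_{2v/3\le h\le mv}\Big[C\lambda^2\,\frac sv\Big(\frac vn\Big)^\alpha\Big]^h.\tag{5.10}$$
*If $m\ge3$ and $\gamma<\gamma_m$, the right side can be multiplied by $(v/n)^{c_0}$, where $c_0=\min\{1/m,\ 1-2\gamma-1/m\}>0$.*

*Proof.* We use two elementary inequalities.

First, let $S$ be as in (5.9), and let $(k_i)_{i\in S}$ be nonnegative integers with sum $k$. Apply $z^{k_i}\le k_i!\,\mathrm e^z$ with $z=y_i^2v^{2\gamma}/\lambda$. This gives, on $\mathcal E$,
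$$\prod_{i\in S}y_i^{k_i}\le\mathrm e^{v/2}\big(\lambda v^{-2\gamma}\big)^{k/2}\prod_{i\in S}\sqrt{k_i!}\,.\tag{5.11}$$

Second, for fixed $a>1$ and $u\le v$,
$$\sum_{t_1,\dots,t_u\ \text{distinct}}\ \prod_it_i^{-a}\le u!\,v^{-au}\prod_{t\ge1}\big(1+(v/t)^a\big)\le C^v\,v^{(1-a)u}.\tag{5.12}$$

Let $J$ have $h$ edges, and orient it as in Lemma 5.6. Let $J_2$ be the union of its $c$ free trees, with $v_2$ vertices and $h_2=v_2-c$ edges. Let $J_1$ be the rest, with $v_1$ vertices besides $o$ and $h_1$ edges. For a union $J'$ of components, put $\Pi(J')=\prod_{x\in J'}\deg_J(x)!$.

*Step 1: the part $J_1$.* Fix an injection $\varphi$ with $\varphi(o)=1$. The later endpoint of an edge is at least as late as its tail. So Lemma 5.2 and (5.11) give
$$\mathbb P\big(\varphi(J_1)\subseteq\Gamma_n,\ \mathcal E\big)\le C^v\big(\lambda v^{-2\gamma}\big)^{h_1/2}\sqrt{\Pi(J_1)}\ \prod_{x}\varphi(x)^{-(1-\gamma)\omega(x)} .$$
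Sum over $\varphi$, treating each value of $\omega$ separately.

- Each of the $u_1$ vertices with $\omega=1$ contributes at most $Cn^\gamma=Cv^\gamma(n/v)^\gamma$.
- For $\omega\ge2$, use (5.12) with $a=(1-\gamma)\omega$.
- The only case with $\omega\ge2$ and $a=1$ is $\gamma=1/2$, $\omega=2$. Such a vertex contributes at most $2\lambda$, and there are at most $h_1/2$ of them.

Altogether,
$$N(J_1)\le C^v\lambda^{h_1}v^{v_1-h_1}(n/v)^{\gamma u_1}\sqrt{\Pi(J_1)}.\tag{5.13}$$

*Step 2: the free trees.* This bound holds for every outcome in $\mathcal E$. Choose a path with two edges in each free tree. By (5.9), these paths can be embedded in at most $(\lambda n)^c$ ways.

Place the other $v_2-3c$ vertices at random, working outward from the paths. Send each to a uniform neighbor of the image of its predecessor. A given extension $\varphi$ is produced with probability at least $\prod_xd_{\varphi(x)}(n)^{-k_x}$, where $k_x\le\deg_J(x)$ counts the vertices with predecessor $x$. These probabilities sum to at most one. So the number of extensions is at most $\max_\varphi\prod_xd_{\varphi(x)}(n)^{k_x}$.

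By (5.1) and (5.11), the number of embeddings of $J_2$ is therefore at most
$$C^v\lambda^{h_2}v^{v_2-h_2}(n/v)^{c+\gamma(v_2-3c)}\sqrt{\Pi(J_2)}.\tag{5.14}$$

*Step 3: summation.* Multiplying (5.13) by (5.14) and squaring gives
$$n^{-v}N(J)^2\le C^v\lambda^{2h}v^{v-2h}(v/n)^\kappa\,\Pi(J),$$
where
$$\kappa=\sum_{x\in J_1\setminus\{o\}}\big(1-2\gamma\mathbf 1\{\omega(x)=1\}\big)+(1-2\gamma)(v_2-3c)+c .$$
The term of $x$ is at least $\alpha\omega(x)$, because $\alpha\le1-2\gamma$ and $\alpha m\le1$. Since also $2\alpha\le1$,
$$\kappa\ge\alpha h_1+\alpha(v_2-3c)+2\alpha c=\alpha h .$$

There are at most $2^{2h+v}$ degree sequences with sum $2h$. Each graph $J$ with a given degree sequence arises from exactly $\Pi(J)$ of the $(2h-1)!!$ pairings of half-edges. Hence
$$\sum_{J:\,|J|=h}\Pi(J)\le2^{2h+v}(2h)^h\le C^vv^h .$$
Using $v!\ge(v/\mathrm e)^v$ and summing over $2v/3\le h\le mv$ proves (5.10).

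Now let $m\ge3$ and $\gamma<\gamma_m$, so that $\alpha=1/m$. If $c\ge1$, then $\kappa-\alpha h\ge1-2\alpha\ge c_0$. If $c=0$, then $h<mv$ gives a vertex with $1\le\omega<m$, and its term exceeds $\alpha\omega$ by at least $c_0$. In both cases $\kappa\ge\alpha h+c_0$. ∎

### 5.4. Proof of Theorem 3.2

An observer can add independent shortcuts. A bound on the success probability at one value of $p$ therefore holds at all larger values.

#### 5.4.1. The case $\gamma\le\gamma_m$

Here $\alpha=1/m$. Put $K=\max\{1,(np^m)^{-1/(m-1)}\}\le\Lambda$. If $K>\log n$, part (a) is trivial. Otherwise, after lowering $p$ if necessary, we may assume
$$s=K^{1-\alpha}n^\alpha\le\sqrt{nK}.$$

Fix $r\ge16$ with $2/r\le\gamma$ and $2\gamma r/(r-2)<1$. Let $\mathcal E$ be the event that (5.6) holds and
$$\sum_{i\ge1}\xi_i^r\min\{1,K/i\}^2\le BK,\qquad\sum_{i\le n}d_i(n)^2\le Bn .$$
The first sum has mean $O(K)$. The second is at most $R^2n^{2\gamma}\sum_{i\le n}y_i^2$, and $\sum_{i\le n}y_i^2$ has mean $O(n^{1-2\gamma})$. By Markov's inequality and Lemma 5.1, we can fix $B$, independent of $K$, so that $\mathbb P(\mathcal E^c)\le\varepsilon$ for large $n$.

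The function $i\mapsto\max\{1,i/K\}^{4/r}i^{-2\gamma}$ is nonincreasing. For $|S|\le v+1$, Hölder's inequality gives, on $\mathcal E$,
$$\sum_{i\in S}y_i^2\le(BK)^{2/r}\Big(\sum_{i\le2v}\big[\max\{1,i/K\}^{4/r}i^{-2\gamma}\big]^{\frac r{r-2}}\Big)^{1-\frac2r}\le C\max\Big\{\frac vK,\frac Kv\Big\}^{2/r}v^{1-2\gamma}.$$
So (5.9) holds with $\lambda=C\max\{v/K,K/v\}^{2/r}$.

We have $(s/v)(v/n)^\alpha=(K/v)^{1-\alpha}$. The bracket in (5.10) is thus at most $C(K/v)^2$ for $v\le K$, and at most $C(K/v)^{1/4}$ for $v\ge K$. Since $(K/v)^v\le\mathrm e^K$, there is a constant $C'$ such that the right side of (5.10) is at most $\mathrm e^{CK}$ for $v\le C'K$ and at most $2^{-v}$ for $v>C'K$.

Hence $\sum_vW_v\le\mathrm e^{CK}$. Lemma 5.5 gives $Z\le\mathrm e^{CK}$, and (5.7) proves (a).

In the setting of (b) we have $K=o(\log n)$, $s\to\infty$ and $s=o(\sqrt n)$. The last part of Proposition 5.7 gives
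$$\sum_{v\ge1}W_v\le n^{-c_0}\mathrm e^{CK}=o(1),$$
so $Z\le1+o(1)$. Since $\mathbb E_{\mathbb Q}L_x=\mathbb P(\mathcal E)\ge1-\varepsilon$, we get $\mathbb E_{\mathbb Q}(L_x-1)^2\le2\varepsilon+o(1)$. The left side of (5.7) is then at most
$$\varepsilon+\frac Mn+\sqrt{2\varepsilon+o(1)} .$$
As $\varepsilon$ is arbitrary, (b) follows.

#### 5.4.2. The case $\gamma_m<\gamma\le1/2$

Here $\alpha=1-2\gamma<1/m$. Put $\theta=\max\{2,n^{2\gamma-1}/p\}\le2\Lambda$. As before, we may assume $s=\theta n^\alpha$ and $\theta\le\log n$.

Let $\eta\in(0,\gamma)$ be small in terms of $m$ and $\gamma$. Let $\mathcal E$ be the event that (5.6) holds and $\xi_i\le Bi^\eta$ for all $i$. Fix $B$ so that $\mathbb P(\mathcal E^c)\le\varepsilon$ for large $n$. On $\mathcal E$, all degrees in $\Gamma_n$ are at most $B^2n^\gamma$, and (5.9) holds with $\lambda=n^{3\eta}$.

Call a vertex of a pattern a *leaf* if it has degree one and is not $o$. Call a pattern *reduced* if $o$ has no neighboring leaf and every other vertex has at most two. In a reduced pattern of order $v$, at least $v/3$ vertices of $[v]$ are not leaves.

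*Claim. There is $c_1>0$ such that, for large $n$ and all $v\ge1$, the reduced patterns of order $v$ have total weight at most $n^{-c_1v}$.*

Suppose first that $v\ge n^{\sqrt\eta}$. The bracket in (5.10) is at most $Cn^{6\eta}\theta v^{-1/2}\le n^{-\sqrt\eta/4}$, which gives the claim.

Suppose now that $v<n^{\sqrt\eta}$. There are at most $(v+1)^{2mv}=n^{O(\sqrt\eta)v}$ patterns. Orient each as in Lemma 5.6. If an edge $x\to x'$ has image $ij$ with $i<j$, then $\gamma\le1/2$ gives, on $\mathcal E$,
$$y_i\,j^{\gamma-1}\le Bn^\eta\,\varphi(x)^{-(1-\gamma)}\varphi(x')^{-\gamma}.$$
Apply Lemma 5.2 and sum over each $\varphi(x)$ separately. A leaf has exponent $1-\gamma$, a sink has exponent at least $2\gamma$, and every other vertex of $[v]$ has exponent at least $1$. Up to logarithmic factors, the sums are at most $n^\gamma$, $n^\alpha$ and $1$, respectively.

So, apart from an overall factor $n^{O(\eta)v}$, the vertices contribute the following to $s^{|J|}n^{-v}N(J)^2$:

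- a leaf contributes at most $sn^{2\gamma-1}=\theta$;
- a sink contributes at most $n^{2\alpha-1}\le n^{m\alpha-1}$;
- any other vertex contributes at most $s^m/n=\theta^mn^{m\alpha-1}$.

The total weight is therefore at most $n^{[O(\sqrt\eta)-(1-m\alpha)/3]v}$. For small $\eta$ this proves the claim.

Every pattern becomes reduced when its surplus leaves are deleted. Restoring one leaf multiplies $N$ by at most $B^2n^\gamma$. Starting from a reduced pattern of order $v$, there are at most $\binom{v+\ell}\ell(v+1)^\ell$ ways to label and attach $\ell$ leaves. The patterns obtained in this way thus have total weight at most that of the reduced pattern times
$$\sum_{\ell\ge0}\frac{(v+1)^\ell}{\ell!}\Big(\frac{2\mathrm e^3sB^4n^{2\gamma}}n\Big)^\ell=\mathrm e^{C_1\theta(v+1)},\qquad C_1=2\mathrm e^3B^4 .$$
If $C_1\theta\le(c_1/2)\log n$, it follows that
$$\sum_{v\ge0}W_v\le\sum_{v\ge0}n^{-c_1v}\mathrm e^{C_1\theta(v+1)}\le2\mathrm e^{C_1\theta}.$$
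Since $s=o(\sqrt n)$, Lemma 5.5 and (5.7) give (a). For larger $\theta$, part (a) is trivial once $C$ is large enough. ∎

### 5.5. Proof of Theorem 3.3

(a) By Lemma 5.3, any $\gamma<\gamma_m$ is a slope, and Theorem 3.1 gives the first assertion. If $p\ge C'p_m$, then
$$\Lambda\le2+(C')^{-m/(m-1)}\log n$$
for large $n$. Apply Theorem 3.2(a) with $\varepsilon=1/4$, and take $C'$ large.

(b) If $p/p_*\to\infty$, then $\Lambda=o(\log n)$, and Theorem 3.2(a) gives the lower bound.

Suppose $p/p_*\to0$. If $\gamma\le\gamma_m$, then $p_*=p_m$ for large $n$, and Theorem 3.1 applies.

If $\gamma>\gamma_m$, then $p=o(n^{2\gamma-1}/\log n)$. We give an argument that also covers repetitions. By (5.2), the degree of $i$ in $\Gamma_n$ is $d_i(n)-o(n^\gamma)$, uniformly in $i$. Bernstein's inequality and a union bound show that, with probability tending to one, the degree of every $i$ in $G_n$ is
$$(n-1)p+(1-p)d_i(n)+o(n^\gamma).$$
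Here we used $\sqrt{np\log n}+\log n=o(n^\gamma)$.

By Lemma 5.3, $\chi:=\inf_{t\ge m+1}t^{-\gamma}d_1(t)>0$. With probability tending to one, a vertex whose observed degree is at least that of the root must therefore have $d_i(n)\ge\chi n^\gamma/2$. By (5.1), this forces $Ry_i\ge\chi/2$. Since $y_i\to0$, the number of such $i$ is an almost surely finite random variable that does not depend on $n$. Returning the $M$ vertices of largest degree thus succeeds with lower limiting probability at least $1-\varepsilon$, for large $M$. ∎

### 5.6. Proof of Theorem 3.4

Since $\gamma<1/2$ and $a>1/m$, we can fix $\rho$ with
$$\max\Big\{\frac1a,\ \frac1{1-\gamma}\Big\}<\rho<m .$$
Call a vertex set $S$ *dense* if every $X\subseteq S$ meets at least $\rho|X|$ edges of the graph induced on $S$. Unions of dense sets are dense, and a set that is dense in $\Gamma_n$ is dense in $G_n$. The rule computes the union of the dense sets of $G_n$ with at most $L$ vertices, and returns it if it has at most $M$ vertices. This takes time $n^{O(L)}$.

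*Step 1: small dense sets are early.* Apply Lemma 5.4 with $i_0=0$. On $\mathcal E_B$, the expected number of dense sets of size at most $L$ that are not contained in $[M]$ is at most
$$\sum_{k\le L}2^{k^2}\Big(\sum_{t\le n}g(t)^\rho\Big)^{k-1}\sum_{M<t\le n}g(t)^\rho\le C\big(np^\rho+M^{1-(1-\gamma)\rho}\big).$$
For fixed $B$ and $L$, this tends to zero as $n\to\infty$ and then $M\to\infty$.

*Step 2: the root almost surely lies in a finite dense set.* Let $V_t$ be the union of the dense sets of $\Gamma_t$. A set $S\subseteq[t]$ that maximizes $|\Gamma_t[S]|-\rho|S|$ is dense. Comparing it with $[t]$ gives
$$(m-\rho)|S|\ge|\Gamma_t[S]|-\rho|S|\ge(m-\rho)t-D_t .$$
By (5.2), $t-|V_t|=O(t^\eta)$ almost surely, for every $\eta>0$.

Call $t$ *bad* if it draws the root and, in addition, either draws some vertex twice or draws another vertex outside $V_{t-1}$. By (2.1), (5.1) and (5.2), the conditional probability that $t$ is bad is $O(t^{2\gamma-2+\eta})$. This is summable for small $\eta$, so only finitely many $t$ are bad.

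Since $d_1(t)\to\infty$, infinitely many $t$ have $m$ distinct parents, namely the root and $m-1$ vertices of $V_{t-1}$. Take $j\ge\rho/\min\{1,m-\rho\}$ of these vertices, the last being $T$. Let $S$ consist of them, the root and $V_T$.

To see that $S$ is dense, it suffices to check sets $X\subseteq S\setminus V_T$, because $V_T$ is dense. Suppose $X$ contains $i$ of the $j$ chosen vertices. If $X$ omits the root, it meets at least $mi\ge\rho i$ edges. If $X$ contains the root, it meets at least
$$mi+(j-i)\ge\rho(i+1)$$
edges. So $S$ is dense.

By Step 2 we can choose $L$ so that, with probability at least $1-\varepsilon/2$, the root lies in a dense subset of $\Gamma_L$. Choosing $B$ and then $M$ in Step 1 proves the first assertion.

For $f$-attachment with repetitions, Lemma 5.3 supplies the hypotheses of the first assertion whenever $\alpha=1/m$. When $\alpha<1/m$, the degree argument of Section 5.5 applies. If $p\ge n^{-\alpha}$, then $\Lambda=O(1)$, where in the sublinear case we choose a slope below $\gamma_m$. Theorem 3.2(a) then shows that any fixed positive success probability requires a budget of order $n$. ∎
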